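# SEQUENTIAL CHANGE-POINT DETECTION WITH FINITE MEMORY WHEN UNKNOWN PARAMETERS ARE PRESENT

Claude

*Autonomous unpublished manuscript*

The optimality theory of sequential change-point detection balances detection delay against false alarms and treats memory as free. We determine how the three trade off when the pre-change or the post-change distribution is unknown. Let the delay be of order $a$. To attain Lorden's bound up to a relative error $\delta$ at every value of the unknown parameter, a number of memory states of order $a\,\delta^{-1/2}\mathcal N(\sqrt\delta)$ is necessary and sufficient, where $\mathcal N$ is the packing number of the parameter set. We prove this for composite pre-change hypotheses in multiparameter exponential families, and for general, possibly nonparametric, post-change hypotheses. The lower bounds come from a remainder term in Lorden's inequality, which forces every nearly optimal procedure to reproduce the log-likelihood ratio step by step. For two specified normal distributions we also find the exact constant.

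**1. Introduction.** Independent observations $X_1,X_2,\ldots$ have density $f_\theta$, $\theta\in\Theta$, before an unknown time $\nu$, and density $g_\lambda$, $\lambda\in\Lambda$, from then on. The aim is to stop soon after $\nu$ while rarely stopping before it. When $\Theta$ and $\Lambda$ are single points, Page's CUSUM procedure [16] is optimal [11, 15], and it carries only one number from each observation to the next.

That simplicity is lost when parameters are unknown. Mei [13] fixed the delay $a$ at a given $\lambda$ and asked for the longest mean time to a false alarm at every $\theta\in\Theta$ simultaneously. In one-parameter exponential families his procedure comes within $O(\sqrt a)$ of the best possible value of $\log\mathbf E_\theta N$, and it stores about $a$ past observations. First-order theories for much larger classes have since been developed [17, 19].

A parallel line of work seeks efficient procedures that store little, using windows [9, 20], a few registers [12] or other summaries [5, 7]. These are constructions. We know of no result that says how much memory an unknown parameter requires.

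We measure memory by the number of internal states, as Hellman and Cover [6] did for hypothesis testing; see [2] for a survey.

EXAMPLE 1.1 (Control charts). Charts with run rules have finitely many states. So does a CUSUM whose increments are rounded to a lattice [4].

EXAMPLE 1.2 (Digital monitors). Any algorithm that keeps $B$ bits between observations, counting its clock if it has one, has at most $2^B$ states.

Our main results say that relative accuracy $\delta$ costs

$$
a\;\times\;\delta^{-1/2}\;\times\;\mathcal N(\sqrt\delta) \tag{1.1}
$$

states. The three factors pay for accumulating evidence, for arithmetic precision and for the unknown parameter.

The hardest part is the lower bound for composite $\Theta$. After the change the data do not depend on $\theta$, so one sequence of states could serve all $\theta$ at once by carrying a sufficient statistic, as Mei's procedure does. We show that such sharing saves at most a constant factor. In Mei's problem, the best procedure with $S$ states therefore loses an amount of order $a^2/S$ in $\log\mathbf E_\theta N$. A loss of order $\sqrt a$ corresponds to $a^{3/2}$ states.

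Section 2 treats composite pre-change hypotheses and proves the refinement of Lorden's bound. Section 3 treats composite post-change hypotheses, and Section 4 treats normal observations. Section 5 proves the lower bound in Theorem 2.1. We first fix notation.

DEFINITION 1.1. An *$S$-state procedure* has a set of at most $S$ states, an additional absorbing alarm state $\dagger$, and a possibly random initial state $s_0\neq\dagger$. It evolves by
$$s_n=\Psi(s_{n-1},X_n,U_n),\qquad N=\inf\{n:s_n=\dagger\}.$$
Here $\Psi$ is an arbitrary measurable map, and the $U_n$ are independent uniform variables used for randomization.

We write $\mathbf E_\theta$ and $\mathbf E_\lambda$ when all observations have density $f_\theta$ or $g_\lambda$, and add a subscript $s$ when $s_0=s$. All densities considered have the same null sets, and states that are almost surely never visited are discarded. Lorden's worst-case delay [11], with conditioning on the past observations and randomization, is then
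$$\overline{\mathbf E}_\lambda N=\max_s\mathbf E_{\lambda,s}N .$$

Put $\ell=\log(g_\lambda/f_\theta)$ and $I=I(\lambda,\theta)=\mathbf E_\lambda\ell(X)$. Lorden's bound states that $\log\mathbf E_\theta N\le(1+o(1))I\,\overline{\mathbf E}_\lambda N$.

DEFINITION 1.2. The pair $(\theta,\lambda)$ is *$K$-regular*, where $K\ge1$, if $I\ge1/K$, $\mathbf E_\lambda e^{|\ell(X)|/K}\le K$, and under $g_\lambda$ the variable $\ell(X)$ has a density $r$ with $\int r^{1+1/K}\le K$.

Let $H$ denote Shannon entropy, $h$ differential entropy and $|A|$ Lebesgue measure. For a $K$-regular pair, the inequalities of Hölder and Jensen give, under $g_\lambda$,
$$
\mathbf P(\ell(X)\in A)\le K|A|^{1/(K+1)},\qquad h(\ell(X))\ge-K\log K. \tag{1.2}
$$

The packing number $\mathcal N(A,\Delta)$ is the largest number of points of $A$ at mutual distances at least $\Delta$. We write $[y]_\Delta$ for the random rounding of $y$ to an adjacent point of $\Delta\mathbb Z$, with mean $y$. The letters $c,C$ denote positive constants that may change from line to line.

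Two standard facts will be used.

(F1) Suppose $W_0=0$, $W_n\le(W_{n-1}+Z_n)^+$ and $\mathbf E(e^{tZ_n}\mid\text{past})\le1$, where $t>0$. Then $e^{tW_n}-n$ is a supermartingale, so the first time that $W_n\ge b$ has mean at least $e^{tb}-1$.

(F2) A random walk with increments $Y$ of positive mean reaches a level $b>0$ in expected time at most $b/\mathbf EY+\mathbf EY^2/(\mathbf EY)^2$ (Lorden [10]).

**2. Simple post-change hypotheses.** In this section and Section 5 the densities belong to a minimal exponential family
$$f_\xi(x)=\exp(\xi\cdot x-b(\xi)),\qquad x\in\mathbb R^p,$$
and $g_\lambda=f_\lambda$. Let $\Omega$ be the interior of the natural parameter space. Fix $\lambda\in\Omega$ and a compact set $\mathcal K\subset\Omega\setminus\{\lambda\}$.

Assume that $(\theta,\lambda)$ is $K$-regular for all $\theta\in\mathcal K$. Only the condition on the density $r$ is a restriction. It holds, for example, for normal mean vectors and for exponential scale parameters.

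For any nonempty $\Theta\subset\mathcal K$, let $S_\Theta(a,\delta)$ be the least number of states of a procedure satisfying
$$
\overline{\mathbf E}_\lambda N\le a,\qquad \log\mathbf E_\theta N\ge(1-\delta)I(\lambda,\theta)a\quad\text{for all }\theta\in\Theta. \tag{2.1}
$$
This is the formulation of [13], with its error term made explicit.

THEOREM 2.1. *There are constants $c,C$, not depending on $\Theta$, with the following property. If $0<\delta\le c$, $\mathcal N=\mathcal N(\Theta,\sqrt\delta)$ and $\delta a\ge C\log(2\mathcal N)$, then*
$$
c\,a\,\delta^{-1/2}\mathcal N\le S_\Theta(a,\delta)\le C\,a\,\delta^{-1/2}\mathcal N .
$$

The upper bound is proved in Section 2.1 and the lower bound in Section 5.

COROLLARY 2.1. (i) *Suppose $\mathcal N(\Theta,\Delta)\asymp\Delta^{-d}$ as $\Delta\to0$, and $Ca\le S\le ca(a/\log a)^{(d+1)/2}$. Taking the infimum over $S$-state procedures with $\overline{\mathbf E}_\lambda N\le a$,*
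$$
\inf_N\,\sup_{\theta\in\Theta}\left[a-\frac{\log\mathbf E_\theta N}{I(\lambda,\theta)}\right]\asymp a\left(\frac aS\right)^{2/(d+1)} .
$$

(ii) *Let $C(\log a)/a\le\delta\le c$ and $a\ge2$. For any $S$-state procedure with $\overline{\mathbf E}_\lambda N\le a$, the set of $\theta\in\mathcal K$ at which the second inequality in (2.1) holds has Lebesgue measure at most $C(S/a)\delta^{(p+1)/2}$.*

PROOF. For (i), take $\delta$ to be a large and then a small multiple of $(a/S)^{2/(d+1)}$. For (ii), apply the lower bound with $\Theta$ equal to the set in question, whose measure is at most $C\delta^{p/2}\mathcal N$. □

Part (ii) shows that the loss is not confined to a few exceptional parameter values.

2.1. *The procedure.* Let $\mu=\mathbf E_\lambda X$. Then
$$
\frac{\ell_\theta(x)}{I(\lambda,\theta)}=1+v_\theta\cdot(x-\mu),\qquad v_\theta=\frac{\lambda-\theta}{I(\lambda,\theta)}. \tag{2.2}
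$$

The map $\theta\mapsto v_\theta$ is bi-Lipschitz on $\mathcal K$. To see this, write $I(\lambda,\theta)=\varphi(\theta-\lambda)$, where $\varphi$ is the strictly convex cumulant function of $X-\mu$. For $u\ne0$ we have $u\cdot\nabla\varphi(u)>\varphi(u)>0$. The map $u\mapsto u/\varphi(u)$ preserves rays and is strictly monotone on each, so it is injective. Its Jacobian $\varphi^{-p}(1-u\cdot\nabla\varphi/\varphi)$ does not vanish. The claim follows by compactness.

Put $\Delta=c_0\sqrt\delta$, with $c_0$ small, and let $\Theta_0$ be a maximal $\Delta$-separated subset of $\Theta$. A volume comparison gives $|\Theta_0|\le C\mathcal N$. Choose $\vartheta$ uniformly from $\Theta_0$ and run the chart
$$
W_0=0,\qquad W_n=(W_{n-1}+Z_n)^+,\qquad Z_n=[1+v_\vartheta\cdot(X_n-\mu)]_\Delta .
$$
Stop when $W_n\ge a-C_1$, where $C_1$ is a uniform bound on $\mathbf E_\lambda Z_n^2$.

The state is $(\vartheta,W_n)$, so there are at most $Ca\delta^{-1/2}\mathcal N$ states. Since $\mathbf E_\lambda Z_n=1$, (F2) gives $\overline{\mathbf E}_\lambda N\le a$.

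Suppose $|\vartheta-\theta|\le\Delta$. Put $t=(1-\delta/3)I(\lambda,\theta)$ and $Y=tZ_1-\ell_\theta(X_1)$. By (2.2),
$$\mathbf E_\lambda Y=-\delta I(\lambda,\theta)/3,\qquad |Y|\le C(\delta+\Delta)(1+|X_1|).$$
Hence, for small $c_0$ and $\delta$,
$$
\mathbf E_\theta e^{tZ_1}=\mathbf E_\lambda e^Y\le1-\delta I(\lambda,\theta)/3+C(\delta+\Delta)^2\le1 .
$$
Such a $\vartheta$ is chosen with probability at least $1/|\Theta_0|$, so (F1) gives
$$\log\mathbf E_\theta N\ge t(a-C_1)-\log(2|\Theta_0|).$$
This is at least $(1-\delta)I(\lambda,\theta)a$ when $\delta a\ge C\log(2\mathcal N)$, which proves the upper bound.

REMARK. A large mean run length can hide a high probability of an early alarm [14, 19], and the random choice of $\vartheta$ has this defect. For $a\ge a_0(\delta)$ it can be removed. Choose $\vartheta$ from the clipped and rounded mean of the first $n_0(\delta)$ observations, and lower the threshold by $n_0(\delta)$. A suitable chart is then selected with probability at least $1-\delta$, and the number of extra states does not depend on $a$.

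Mei's procedure has the further merit of keeping the false alarm probability exponentially small from the first observation on. Our upper bound makes no such claim. Our lower bound assumes only (2.1), so it also applies under any stronger requirement.

2.2. *A remainder term in Lorden's bound.* This subsection applies to any $K$-regular pair and any finite-state procedure with $\overline{\mathbf E}_\lambda N<\infty$.

The alarm is accessible from every state, so $A(s)=\mathbf E_{\theta,s}N$ is finite, with $A(\dagger)=0$. Let $s^*$ maximize $A$. For a constant $M\ge1$, define the *potential*
$$
V(s)=\log\left(1+\frac{A(s^*)-A(s)}M\right)\ge0 .
$$
Thus $V(s^*)=0$ and $V(\dagger)\ge\log\mathbf E_\theta N-\log M$. The function $e^V$ acts as a Shiryayev–Roberts statistic; related representations of general procedures appear in [18].

Define the *tracking errors* and the *waste* of a state by
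$$
\epsilon_n=V(s_n)-V(s_{n-1})-\ell(X_n),\qquad w(s)=\mathbf E_{\lambda,s}\psi(\epsilon_1)+e^{-V(s)},
$$
where $\psi(x)=e^x-1-x\ge\frac13\min(x^2,|x|)$. These definitions remain in force after the alarm, when $s_n=\dagger$.

For $s\ne\dagger$ we have $\mathbf E_{\theta,s}A(s_1)=A(s)-1$. A change of measure therefore gives
$$
\mathbf E_{\lambda,s}e^{\epsilon_1}=1+M^{-1}e^{-V(s)}\mathbf 1\{s\ne\dagger\}. \tag{2.3}
$$
Finally, put
$$\mathcal L=\mathbf E_{\lambda,s^*}\sum_{n=1}^N\psi(\epsilon_n),\qquad G=\mathbf E_{\lambda,s^*}\sum_{n=0}^{N-1}e^{-V(s_n)}.$$

PROPOSITION 2.1. *There is a $C_0\ge1$, depending only on $K$, such that $G\le C_0(1+\mathcal L)$ and*
$$
I\,\overline{\mathbf E}_\lambda N\ge\log\mathbf E_\theta N+(1-C_0/M)\mathcal L-\log M-1\qquad\text{for }M\ge2C_0. \tag{2.4}
$$

PROOF. By regularity there are $\kappa,\eta,\rho\in(0,1)$, depending only on $K$, with $\mathbf E_\lambda e^{-\kappa(\ell(X)-\eta)}\le\rho$. Since $V\ge0$,
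$$
e^{-\kappa V(s_n)}\le e^{-\kappa V(s_{n-1})}e^{-\kappa(\ell(X_n)-\eta)}+\mathbf 1\{\epsilon_n<-\eta\}.
$$
Sum over $n\le N$ and take expectations. With $G'=\mathbf E_{\lambda,s^*}\sum_{n<N}e^{-\kappa V(s_n)}\ge G$, we get
$$G'-1\le\rho G'+\mathcal L/\psi(-\eta).$$
This proves the first assertion. By (2.3) and Wald's equation,
$$\mathcal L=G/M+I\,\mathbf E_{\lambda,s^*}N-V(\dagger),$$
and (2.4) follows. □

So in a nearly optimal procedure the increments of the potential must stay close to the log-likelihood ratios. The next lemma finds states where this happens throughout the range of $V$. Take $M=2C_0$, and suppose that for a constant $K'$ and some $\delta\in[1/a,1]$,
$$
\log\mathbf E_\theta N\ge a/K',\qquad\overline{\mathbf E}_\lambda N\le K'a,\qquad I\,\overline{\mathbf E}_\lambda N-\log\mathbf E_\theta N\le K'\delta a. \tag{2.5}
$$

LEMMA 2.1. *There are $c_1,C$, depending only on $K$ and $K'$, such that the following holds when $a\ge C$. For every integer $1\le B\le c_1a$ there are $m=\lceil c_1a/B\rceil$ states $\sigma_1,\ldots,\sigma_m$ with*
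$$
V(\sigma_{j+1})-V(\sigma_j)\ge IB,\qquad\mathbf E_{\lambda,\sigma_j}\sum_{n=0}^{3B}w(s_n)\le CB\delta. \tag{2.6}
$$

PROOF. Proposition 2.1 gives $\mathcal L+G\le C\delta a$, and (2.5) gives $V(\dagger)\ge ca$. Write $D_n=V(s_n)-V(s_{n-1})$ and $t=1/(2K)$. By (2.3) and the Cauchy–Schwarz inequality,
$$
\mathbf E_{\lambda,s}e^{tD_1}\le C\qquad\text{for every }s. \tag{2.7}
$$

Let $\bar w(s)=\mathbf E_{\lambda,s}\sum_{n=0}^{3B}w(s_n)\mathbf 1\{n<N\}$. Call $s\neq\dagger$ *good* if $\bar w(s)\le RB\delta$, and *bad* otherwise, where $R$ is chosen below. The Markov property gives
$$\mathbf E_{\lambda,s^*}\sum_{n<N}\bar w(s_n)\le(3B+1)(\mathcal L+G).$$
Starting from $s^*$, the expected number of visits to bad states is therefore at most $Ca/R$.

Let $E$ be the set of $y\in(0,V(\dagger)]$ such that no good state has potential in $[y-R,y]$. The path from $s^*$ to $\dagger$ crosses each $y\in E$ upward. It does so either from a bad state or from a potential below $y-R$. By (2.7),
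$$
|E|\le\mathbf E_{\lambda,s^*}\sum_{n\le N}\big[\mathbf 1\{s_{n-1}\text{ bad}\}D_n^++(D_n-R)^+\big]\le Ca/R+Cae^{-tR}.
$$
Fix $R$ so large that $|E|\le V(\dagger)/4$.

Now consider the good states with $V(s)\le V(\dagger)/2$. Their intervals $[V(s),V(s)+R]$ cover a set of measure at least $V(\dagger)/4$. Select among these states greedily, in increasing order of potential and with gaps of at least $IB$. This yields at least $V(\dagger)/\{4(IB+R)\}\ge ca/B$ states.

From any of them, (2.7) gives
$$\mathbf P_\lambda(s_{3B}=\dagger)\le C^{3B}e^{-tV(\dagger)/2}\le e^{-ca}\le C\delta$$
if $c_1$ is small. Since $w(\dagger)\le C$, the terms after the alarm contribute at most $CB\delta$ to (2.6). □

**3. Composite post-change hypotheses.** Now let $f_\theta$ be known and let $\{g_\lambda:\lambda\in\Lambda\}$ be a family of densities on any sample space. The family need not be parametric. Give $\Lambda$ the Hellinger distance $d(\lambda,\lambda')=\|\sqrt{g_\lambda}-\sqrt{g_{\lambda'}}\|_2$, and write $\ell_\lambda=\log(g_\lambda/f_\theta)$.

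ASSUMPTION A1. Every pair $(\theta,\lambda)$ is $K$-regular.

ASSUMPTION A2. For all $\lambda,\lambda'$, we have $\mathbf E_\lambda\ell_{\lambda'}^2\le K$ and $\mathbf E_\lambda\log(g_\lambda/g_{\lambda'})\le Kd^2(\lambda,\lambda')$.

Let $S_\Lambda(a,\delta)$ be the least number of states of a procedure satisfying
$$
\log\mathbf E_\theta N\ge a,\qquad I(\lambda,\theta)\overline{\mathbf E}_\lambda N\le(1+\delta)a\quad\text{for all }\lambda\in\Lambda. \tag{3.1}
$$

THEOREM 3.1. *There are $c,C$, depending only on $K$, such that the following holds for $0<\delta\le c$. Under A1, for $a\ge1/\delta$,*
$$S_\Lambda(a,\delta)\ge c\,a\,\delta^{-1/2}\mathcal N(\Lambda,C\sqrt\delta).$$
*Under A1 and A2, for all sufficiently large $a$,*
$$S_\Lambda(a,\delta)\le C\,a\,\delta^{-1/2}\mathcal N(\Lambda,c\sqrt\delta).$$

EXAMPLE 3.1. For a compact $d$-dimensional parameter set in an exponential family satisfying A1, the memory required for large $a$ is
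$$\log_2a+\tfrac{d+1}2\log_2(1/\delta)+O(1)\quad\text{bits}.$$

EXAMPLE 3.2. Let $f_\theta$ be uniform on $[0,1]$. Let $g_\lambda(x)\propto e^{x+\lambda(x)}$, where $\lambda$ ranges over a small Hölder ball of smoothness $\beta>1$. Then A1 and A2 hold, and $\log\mathcal N(\Lambda,\Delta)\asymp\Delta^{-1/\beta}$ by [8]. For large $a$, the number of bits required beyond $\log_2a$ is of order $\delta^{-1/(2\beta)}$.

REMARK. Suppose both hypotheses are composite and $(p,q)$ is an optimizer pair in the sense of [13]. Consider procedures with $\overline{\mathbf E}_\lambda N\le a/q(\lambda)$ and $\log\mathbf E_\theta N\ge(1-\delta)p(\theta)a$. Theorems 2.1 and 3.1 give a lower bound for each section, with $\lambda$ or $\theta$ fixed, of the set where $p(\theta)q(\lambda)=I(\lambda,\theta)$. We do not obtain matching bounds for general optimizer pairs. Section 4 shows that the packing number of this whole set is not the answer.

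3.1. *Proof of Theorem 3.1.* We begin with the lower bound. Condition (3.1) implies (2.5) for every $\lambda$. The potential $V$ does not depend on $\lambda$, but the waste $w_\lambda$ does. Call a state *$\lambda$-cheap* if $w_\lambda(s)\le R\delta$, where $R\ge1$ is a large constant.

Apply Lemma 2.1 with $B=1$ and start from $\sigma_j$. By Markov's inequality, for large $R$ the following all hold with probability at least $1/2$:
$$s_1\text{ is }\lambda\text{-cheap},\qquad|\epsilon_1|\le R\sqrt\delta,\qquad|\ell_\lambda(X_1)|\le R.$$

Let $n_j$ be the number of $\lambda$-cheap states whose potential is within $2R$ of $V(\sigma_j)$. On the event above, $\ell_\lambda(X_1)$ lies in a fixed union of $n_j$ intervals of length $2R\sqrt\delta$. By (1.2), $n_j\ge c\delta^{-1/2}$. Each state is counted for at most $1+4R/I$ values of $j$. Hence there are at least $ca\delta^{-1/2}$ states that are $\lambda$-cheap.

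Next, $\psi(x)\ge(e^{x/2}-1)^2$, so a change of measure gives
$$
w_\lambda(s)\ge\mathbf E_{\theta,s}\left(e^{(V(s_1)-V(s))/2}-e^{\ell_\lambda(X_1)/2}\right)^2 .
$$
By the triangle inequality in $L^2$,
$$d(\lambda,\lambda')\le\sqrt{w_\lambda(s)}+\sqrt{w_{\lambda'}(s)}.$$
The sets of cheap states are therefore disjoint for parameters at distance at least $3\sqrt{R\delta}$. This proves the lower bound.

For the upper bound we alternate estimation and monitoring, an idea also used in [12]. Let $\Delta=\sqrt\delta$, and let $\lambda_1,\ldots,\lambda_n$ be a maximal $\Delta$-separated set. We may assume that $n=\mathcal N(\Lambda,\Delta)$ is finite. Put
$$Z^{(j)}=[\ell_{\lambda_j}(X)-\Delta^2/8]_\Delta .$$
Hoeffding's lemma, applied to the rounding, gives $\mathbf E_\theta e^{Z^{(j)}}\le1$. By A2, the means $\mu_j=\mathbf E_\lambda Z^{(j)}$ satisfy $\max_j\mu_j\ge I-C\delta$, and the second moments are bounded.

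A *learning stage* reads $n_0$ observations, adds up clipped versions of each $Z^{(j)}$, and returns the index $\hat\jmath$ of the largest sum. By the second moment bound, the clipping level and $n_0$ can be chosen so that
$$\mathbf E_\lambda\mu_{\hat\jmath}\ge I-C\delta\qquad\text{for every }\lambda.$$
This stage uses a finite number $S_0$ of states. Neither $n_0$ nor $S_0$ depends on $a$.

Let $b=\Delta\lceil\delta^2a/\Delta\rceil$. The procedure keeps a level $W\in\Delta\mathbb Z$, initially 0, and repeats the following cycle.

1. Round $W$ down to a multiple of $b$.
2. Run a learning stage, leaving $W$ unchanged.
3. Update $W\leftarrow(W+Z^{(\hat\jmath)})^+$ with each new observation. After each update, end the cycle with probability $1/(\delta a)$.

It stops when $W\ge a+1$, so (F1) gives $\mathbf E_\theta N\ge e^a$. Step 3 uses at most $Cna/\Delta$ states. Step 2 uses at most $CS_0\delta^{-2}$ states, which is less than $a$ for large $a$.

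Under $g_\lambda$ and for large $a$, a cycle has expected length $n_0+\delta a\le(1+\delta)\delta a$. From any state, the same bound holds for the remainder of the current cycle. Each later cycle raises $W$ by at least $Y$, the sum of its increments minus $b$. These variables are independent and identically distributed, with
$$\mathbf EY\ge\delta a(I-C\delta),\qquad\mathbf EY^2\le C(\delta a)^2.$$
By (F2) and Wald's equation,
$$
\overline{\mathbf E}_\lambda N\le(1+\delta)\delta a\left(\frac{a+1}{\delta a(I-C\delta)}+C\right)\le\frac{(1+C\delta)a}I .
$$
Replacing $\delta$ by a small multiple of itself completes the proof. □

**4. Normal distributions.** Consider unit-variance normal observations with pre-change mean in $\Theta=[-1,-0.5]$ and post-change mean 0, the example simulated in [13]. The chart of Section 2.1 is then a rounded CUSUM with reference value $\vartheta/2$. Corollary 2.1 applies with $d=1$. Among procedures with delay at most $a$, a loss of $O(\sqrt a)$ in $\log\mathbf E_\theta N$ needs $\frac32\log_2a+O(1)$ bits, and this many suffice.

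It matters that one of the two parameters is fixed. For the pairs $(\theta,\lambda)=(-u,u)$, all the log-likelihood ratios $2ux$ are proportional. A single rounded CUSUM then serves every $u$ in a compact subset of $(0,\infty)$.

When both means are known, the constant can be identified. Let $D(a,S)$ be the infimum of $\overline{\mathbf E}_\lambda N$ over $S$-state procedures with $\mathbf E_\theta N\ge e^a$.

THEOREM 4.1. *If $S/a\to\infty$ and $S/a^{3/2}\to0$, then*
$$I\,D(a,S)-a\sim\frac{a^3}{24\,I\,S^2}.$$

The constant is the familiar one for uniform quantization [1]. The theorem says that no other use of $S$ states improves on it.

PROOF. For the upper bound, put $\Delta=(a+1)/S$ and $Z=\Delta\lfloor(\ell(X)+u)/\Delta\rfloor$. By continuity we can choose $u\in[0,\Delta]$ so that $\mathbf E_\theta e^Z=1$.

Under $g_\lambda$, the error $\epsilon=Z-\ell(X)$ satisfies $\mathbf E\epsilon=-\mathbf E\psi(\epsilon)=O(\Delta^2)$. The fractional part of $(\ell(X)+u)/\Delta$ is asymptotically uniform, so $\mathbf E\psi(\epsilon)\sim\Delta^2/24$. The CUSUM with increments $Z$ and threshold $a+1$ has $S$ states. Now (F1) and (F2) give the upper bound.

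For the lower bound, put $\Delta=a/S$ and fix large constants $M$, $R$ and $n$. We may assume $I\,\overline{\mathbf E}_\lambda N-a\le a\Delta^2/I$. All expectations below are taken under $g_\lambda$ from $s^*$. Then $\mathbf EN\le Ca$, and $\mathcal L=o(a)$ by (2.4). Hence
$$
\mathbf E\sum_{i\le N}|\epsilon_i|\le3\mathcal L+\sqrt{3\mathcal L\,\mathbf EN}=o(a).
$$

Let $\mathcal V$ be the union of $R\Delta\mathbb Z$ and the set of potentials, and let $b=a-\log M\le V(\dagger)$. Define
$$\chi(y)=\min_{z\in\mathcal V}\psi(z-y)\quad\text{on }[0,b],$$
and $\chi=0$ elsewhere. Then $\chi\le\chi_0=R^2\Delta^2$.

The set $\mathcal V$ cuts $[0,b]$ into at most $S(1+1/R)+2$ intervals. An interval of length $l$ contributes at least $(1-o(1))l^3/24$ to $\int\chi$. By convexity,
$$
\int\chi\ge(1-o(1))\frac{a\Delta^2}{24(1+1/R)^2}. \tag{4.1}
$$

Write $T\phi(y)=\mathbf E\phi(y+\ell(X))$ and $m(\phi)=\mathbf E\sum_{i<N}\phi(V(s_i))$. Since every potential lies in $\mathcal V$, we have $\mathcal L\ge m(T\chi)$. For Lipschitz $\phi$, telescoping gives
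$$
m(T\phi-\phi)=\phi(V(\dagger))-\phi(0)+\mathrm{Lip}(\phi)\,o(a). \tag{4.2}
$$

Normal smoothing gives $\mathrm{Lip}(T^i\chi)\le C\chi_0/\sqrt i$ for $i\ge1$. Applying (4.2) to $T^i\chi$ for $1\le i<n$, we find
$$m(T\chi)=m(T^n\chi)+o(\chi_0a).$$

Next apply (4.2) to $\Phi(y)=\int_0^yT^n\chi$. We have $\mathrm{Lip}(\Phi)\le\chi_0$ and $\Phi(V(\dagger))\ge\int\chi-O(\chi_0)$. Taylor's formula gives $|T\Phi-\Phi-I\,T^n\chi|\le C\chi_0/\sqrt n$. Together these yield
$$
I\mathcal L\ge\int\chi-C\chi_0a/\sqrt n-o(\chi_0a).
$$
Combine this with (4.1) and (2.4), noting that $a\Delta^2\to\infty$. Finally let $n$, then $R$ and $M$, tend to infinity. □

**5. Proof of Theorem 2.1.** Only the lower bound remains. Let a procedure satisfy (2.1). Put
$$\Delta=\sqrt\delta,\qquad k=\lceil1/\delta\rceil,$$
and let $\Theta_0\subset\Theta$ be a $\Delta$-separated set of $\mathcal N$ points.

All expectations in this section are taken under $g_\lambda$, so the transition law of the chain does not depend on $\theta$. Each $\theta$ has its own potential $V_\theta$, errors $\epsilon^\theta_n$ and waste $w_\theta$, and (2.5) holds for each. Define
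$$
L_\theta(s)=\mathbf E_s\sum_{n=0}^{k-1}w_\theta(s_n),\qquad Q(s)=\sum_{\theta\in\Theta_0}e^{-L_\theta(s)}.
$$

The quantity $Q(s)$ is a soft count of the parameters that the state $s$ serves well. The more it serves, the more uncertain the state must be a few steps later, and we show that the two effects cancel. Entropy arguments for the memory needed to track a random walk appear, in a different setting, in [3].

We use three elementary entropy bounds. For $Y\in\mathbb R^r$ with a density, $Y'\in\mathbb Z^r$, any discrete $\Gamma$ and any function $\phi$,
$$
\begin{gathered}
h(Y)\le r\log(2e\,\mathbf E|Y|),\qquad H(Y')\le r\log\{2e(1+\mathbf E|Y'|)\},\\
h(Y)\le H(\Gamma)+h(Y-\phi(\Gamma)).
\end{gathered}\tag{5.1}
$$

LEMMA 5.1. *If $\kappa=\mathbf E_s\sum_{n<t}w_\theta(s_n)$, then*
$$\mathbf E_s\Big|\sum_{n\le t}\epsilon_n^\theta\Big|\le7\kappa+\sqrt{3\kappa}.$$

PROOF. By (2.3), $|\mathbf E_s\epsilon_1|\le w(s)$. For $\epsilon'_n=\epsilon_n\mathbf 1\{|\epsilon_n|\le1\}$ we therefore have
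$$\mathbf E_s|\epsilon_1-\epsilon_1'|\le3w(s),\qquad\mathbf E_s\epsilon_1'^2\le3w(s),\qquad|\mathbf E_s\epsilon_1'|\le4w(s).$$
Split $\sum\epsilon_n'$ into a martingale and its compensator. The martingale has variance at most $3\kappa$. The compensator and $\sum(\epsilon_n-\epsilon_n')$ together contribute at most $7\kappa$. □

LEMMA 5.2. *Start the chain at any state $s$. Let $J$ be uniform on $\{1,\ldots,k\}$ and independent of the chain. Then*
$$H(s_J)\ge\log\big(kQ(s)/\Delta\big)-C.$$

PROOF. For $\kappa\ge1$, let $\Theta_\kappa=\{\theta\in\Theta_0:L_\theta(s)\le\kappa\}$. It suffices to show that
$$
H(s_J)\ge\log\big(k|\Theta_\kappa|/\Delta\big)-C\log(2\kappa) \tag{5.2}
$$
whenever $\Theta_\kappa$ is nonempty, because $Q(s)\le\sum_{\kappa=1}^\infty e^{1-\kappa}|\Theta_\kappa|$.

*Step 1: a few parameters control $|\Theta_\kappa|$.* Choose any $\theta_0\in\Theta_\kappa$. Recursively choose $\theta_i\in\Theta_\kappa$ to maximize the distance $\rho_i$ from $v_{\theta_i}$ to the affine hull of $v_{\theta_0},\ldots,v_{\theta_{i-1}}$. Continue as long as $\rho_i\ge\Delta$. This produces $\theta_1,\ldots,\theta_r$ with $0\le r\le p$. Put $u_i=v_{\theta_i}-v_{\theta_0}$.

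Take an orthonormal basis that begins with the Gram–Schmidt basis of $u_1,\ldots,u_r$. In it, the points $v_\theta$, $\theta\in\Theta_\kappa$, lie in a box with half-sides $\rho_1,\ldots,\rho_r,\Delta,\ldots,\Delta$. They are $c\Delta$-separated, since $\theta\mapsto v_\theta$ is bi-Lipschitz. Therefore
$$
|\Theta_\kappa|\le C\prod_{i=1}^r\frac{\rho_i}\Delta. \tag{5.3}
$$

*Step 2: the entropy of the likelihood ratios.* Let $Y=\sum_{n\le J}(X_n-\mu)$. Add independent uniform $[0,1]$ variables to $J$ and to each coordinate of $Y$, obtaining $\tilde J$ and $\tilde Y$.

We use Esseen's concentration inequality [21]: a sum of $n$ independent copies of a vector in $\mathbb R^p$ that is not confined to a hyperplane falls in any unit cube with probability at most $Cn^{-p/2}$. Since $\mathbf E\log J\ge\log k-1$, it gives
$$h(\tilde J,\tilde Y)\ge(1+p/2)\log k-C.$$
Consider
$$\Xi=(\tilde J+v_{\theta_0}\cdot\tilde Y,\;u_1\cdot\tilde Y,\ldots,u_r\cdot\tilde Y).$$
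Append to $\Xi$ the last $p-r$ coordinates of $\tilde Y$ in the basis of Step 1. The result is a linear image of $(\tilde J,\tilde Y)$ with determinant $\pm\prod\rho_i$. Each appended coordinate has entropy at most $\frac12\log k+C$. Using (5.3) and $\sqrt k\ge1/\Delta$,
$$
h(\Xi)\ge\log k+\sum_{i=1}^r\log(\rho_i\sqrt k)-C\ge\log(k|\Theta_\kappa|)-C.
$$

*Step 3: the state records $\Xi$ to unit precision.* Define functions of the state by
$$W_i=V_{\theta_i}/I(\lambda,\theta_i),\qquad\Phi=(W_0,W_1-W_0,\ldots,W_r-W_0).$$
Let $\Gamma=\lfloor\Phi(s_J)\rfloor$, taken coordinatewise. By (2.2),
$$W_i(s_J)-W_i(s)=J+v_{\theta_i}\cdot Y+\sum_{n\le J}\epsilon_n^{\theta_i}\big/I(\lambda,\theta_i).$$
Lemma 5.1 then gives $\mathbf E|\Xi-(\Gamma-\Phi(s))|\le C\kappa$. By (5.1),
$$
H(\Gamma)\ge\log(k|\Theta_\kappa|)-C\log(2\kappa). \tag{5.4}
$$

*Step 4: the state also records the last observation to precision $\Delta$.* We have $\mathbf Ew_{\theta_i}(s_{J-1})\le\kappa/k\le\kappa\delta$, so $\mathbf E|\epsilon_J^{\theta_i}|\le C\kappa\Delta$. It follows that $\mathbf E|\Gamma-\lfloor\Phi(s_{J-1})\rfloor|\le C\kappa$, and hence
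$$H(\Gamma\mid s_{J-1})\le C\log(2\kappa).$$
The observation $X_J$ has density $g_\lambda$ and is independent of $s_{J-1}$. By (1.2) and (5.1),
$$
-C\le h(\ell_{\theta_0}(X_J)\mid s_{J-1})\le H(s_J\mid s_{J-1})+h(\epsilon_J^{\theta_0})\le H(s_J\mid s_{J-1})+\log(C\kappa\Delta).
$$
Since $\Gamma$ is a function of $s_J$,
$$
\begin{aligned}
H(s_J)-H(\Gamma)=H(s_J\mid\Gamma)&\ge H(s_J\mid s_{J-1})-H(\Gamma\mid s_{J-1})\\
&\ge\log(1/\Delta)-C\log(2\kappa).
\end{aligned}
$$
Adding (5.4) proves (5.2). □

PROOF OF THEOREM 2.1. Let $B=k\lceil1+\log\mathcal N\rceil$. The hypothesis $\delta a\ge C\log(2\mathcal N)$ gives $B\le c_1a$. The bound $\mathcal N\le C\delta^{-p/2}$ gives $B\le Ck^2$. For each $\theta\in\Theta_0$, Lemma 2.1 supplies states $\sigma_{\theta,1},\ldots,\sigma_{\theta,m}$, with $mB\ge c_1a$.

Choose $\theta$, $j$, $t$ and $J$ independently and uniformly from
$$\Theta_0,\qquad\{1,\ldots,m\},\qquad\{0,\ldots,B-1\},\qquad\{1,\ldots,k\}.$$
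Run the chain from $\sigma_{\theta,j}$ and put $s'=s_{t+J}$. By the chain rule,
$$
\begin{aligned}
\log(S+1)\ge H(s')={}&\log(\mathcal NmB)+H(s'\mid\theta,j,t)\\
&-H(\theta\mid s')-H(j,t\mid s',\theta).
\end{aligned}\tag{5.5}
$$
We bound the three conditional entropies in turn.

First, condition further on $s_t$. The Markov property and Lemma 5.2 give
$$
H(s'\mid\theta,j,t)\ge\log(k/\Delta)+\mathbf E\log Q(s_t)-C. \tag{5.6}
$$

Second, compare the conditional law of $\theta$ given $s'$ with the probabilities $e^{-L_\theta(s')}/Q(s')$. This gives
$$H(\theta\mid s')\le\mathbf EL_\theta(s')+\mathbf E\log Q(s').$$
In the average over $t$, each term of the sum in (2.6) is counted at most $k$ times. Hence $\mathbf EL_\theta(s')\le(k/B)\,CB\delta\le C$.

To compare $Q(s')$ with $Q(s_t)$, fix $\theta$, $j$ and $J$, and let $z_n=\mathbf E\log Q(s_n)$. Since $-L_\theta\le\log Q\le\log\mathcal N$,
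$$
\begin{aligned}
\frac1B\sum_{t=0}^{B-1}(z_{t+J}-z_t)&=\frac1B\left(\sum_{n=B}^{B+J-1}z_n-\sum_{n=0}^{J-1}z_n\right)\\
&\le\frac{k\log\mathcal N+k\,CB\delta}B\le C.
\end{aligned}
$$
Consequently,
$$
H(\theta\mid s')\le\mathbf E\log Q(s_t)+C. \tag{5.7}
$$

Third, for fixed $\theta$ the numbers
$$y_{j,t}=V_\theta(\sigma_{\theta,j})+I(\lambda,\theta)t$$
are $I(\lambda,\theta)$-separated, by (2.6). Lemma 5.1 and the variance of $\ell_\theta(X)$ give
$$
\mathbf E|V_\theta(s')-y_{j,t}|\le C\big(k+\sqrt B+B\delta+\sqrt{B\delta}\big)\le Ck.
$$
Rank the $y_{j,t}$ in increasing order, and estimate $(j,t)$ by the one nearest to $V_\theta(s')$. The error in rank has mean at most $Ck$. By (5.1),
$$
H(j,t\mid s',\theta)\le\log k+C. \tag{5.8}
$$

Substitute (5.6)–(5.8) into (5.5). The terms $\mathbf E\log Q(s_t)$ and $\log k$ cancel, leaving
$$
\log(S+1)\ge\log(\mathcal NmB/\Delta)-C.
$$
Since $mB\ge c_1a$ and $S\ge1$, we conclude that $S\ge ca\delta^{-1/2}\mathcal N$. □
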